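\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PHI}{\boldsymbol{\varphi}}
\newcommand{\PSI}{\boldsymbol{\psi}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\bpsi}{\bar\psi}
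\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Strong approximation of Hawkes processes\\ and sharp rates in their scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We couple a centred multivariate Hawkes process with the Gaussian process of the same covariance so that the uniform error over $[0,T]$ is $O(\log T)$, with exponential tails. The only assumption is the stability condition, and the order $\log T$ is optimal. We then quantify the functional central limit theorem of Bacry, Delattre, Hoffmann and Muzy in the Wasserstein distance for the uniform norm. With a linear centring, we find the exact order of this distance for every kernel. With the centring by the mean, we find it under a mild regularity condition on the tail of the kernel, and up to a factor $\sqrt{\log T}$ in general. As an application, we show that a tick-by-tick price model stays within logarithmically many ticks of its Gaussian approximation.
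\end{abstract}

\section{Introduction}

\subsection{Motivation and setting}

Hawkes processes \cite{Hawkes} describe streams of events in which each occurrence makes later ones more likely, such as aftershocks, neuronal spikes or orders on a financial market. In dimension $d$, a Hawkes process is a counting process $N=(N_1,\dots,N_d)$ with intensity
\begin{equation}\label{intensity}
\lambda_{i,t}=\mu_i+\sum_{j=1}^d\int_{(0,t)}\varphi_{ij}(t-s)\,dN_{j,s},\qquad i=1,\dots,d,
\end{equation}
where $\mu_i\ge0$ and the kernels $\varphi_{ij}$ are non-negative. It is stable when the matrix $\bK=(\int_0^\infty\varphi_{ij})$ has spectral radius less than $1$. Under this condition alone, Bacry, Delattre, Hoffmann and Muzy \cite[Theorem 2]{BDHM} proved that
\begin{equation}\label{fclt}
T^{-1/2}\big(N_{Tv}-E(N_{Tv})\big)_{v\in[0,1]}\ \longrightarrow\ \big(\bG\bS^{1/2}W_v\big)_{v\in[0,1]}\quad\text{in law as }T\to\infty.
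\end{equation}
Here $\bG=(\Id-\bK)^{-1}$, $\bS=\operatorname{diag}(\bG\mu)$ and $W$ is a standard Brownian motion. They also showed that $E(N_{Tv})$ may be replaced by $Tv\,\bG\mu$ if the functions $t^{1/2}\varphi_{ij}(t)$ are integrable. This paper asks how close to Gaussian the paths of $N$ actually are.

The convergence \eqref{fclt} has been refined in several directions. Zhu \cite{Zhu} treated nonlinear intensities. For $d=1$, Horst and Xu \cite{HX} proved that the linear centring is admissible if and only if $\int_0^Tt\varphi(t)dt=o(\sqrt T)$. For the marginal at a single time, Stein's method gives Wasserstein bounds of order $T^{-1/2}$, see \cite{HHKR,CMR,KT}. The known bounds for whole paths are much weaker. Besan\c con, Coutin, Decreusefond and Moyal \cite{BCDM} obtained $T^{-1/6}\log T$ for a piecewise affine interpolation of the process, when $d=1$ and $t^{1/2}\varphi(t)$ is integrable. Massat \cite{Massat} obtained $T^{-1/10}\log T$ for the compensated process without interpolation, in a univariate model that allows for marks and nonlinearity, when the kernel has a first moment. These are the closest results to ours that we know of.

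The natural benchmark is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, by which a Poisson process is within $O(\log T)$ of a Brownian motion with drift. Under dependence, polynomial rates are available for large classes of sequences \cite{BLW}, and the logarithmic rate is known for regenerative processes whose cycles have exponential moments \cite{MR,BS}. Hawkes processes do regenerate \cite{Graham}, which suggests a route for exponentially decaying kernels. However, the cycles inherit the tail of the kernel, so this route is closed for power laws, let alone for a kernel that is merely integrable.

\subsection{Main results and organisation of the paper}

Section \ref{sec:def} fixes the notation and introduces an explicit Gaussian process $G$ with the same covariance as $N$. The results are stated in Section \ref{sec:results}. Theorem \ref{thm:kmt} provides, under the stability condition only, a coupling such that
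$$\sup_{t\le T}\|N_t-E(N_t)-G_t\|=O(\log T)$$
almost surely and with exponential tails. By Theorem \ref{thm:opt}, no centred Gaussian process does better.

The speed in \eqref{fclt} is then governed by the distance from $G$ to a Brownian motion. Theorem \ref{thm:rate} shows that the Wasserstein distance for the uniform norm has exact order
$$\frac1{\sqrt T}\Big(\log T+\sum_{i,j}\int_0^\infty(t\wedge T)^p\varphi_{ij}(t)\,dt\Big),$$
with $p=1$ for the linear centring and $p=1/2$ for the centring by the mean. The first statement holds for every kernel. The second needs a regularity condition on the tail, without which it is false and our bounds differ by a factor at most $\sqrt{\log T}$. In particular, the rate in \eqref{fclt} is exactly $T^{-1/2}\log T$ under the moment condition of \cite{BDHM}. Nonlinear intensities are not covered. Section \ref{sec:appli} applies the results to the price model of \cite{BDHM}.

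The proof of Theorem \ref{thm:kmt} uses neither mixing nor regeneration. We set aside the simplest clusters of $N$ and, by the scalar theorem of \cite{KMT}, trade them for a random walk with a smooth density. We then turn the other clusters continuously into a Gaussian noise. Integration by parts against the smooth density yields a velocity field for this interpolation, and a dyadic decomposition shows that each scale contributes $O(1)$ to it, however far apart the points of a cluster lie. Transport along an interpolation, combined with smoothing, is a known way to bound Wasserstein distances \cite{LNP,Bonis,CNW}, and smoothing also appears in Chatterjee's approach to strong embeddings \cite{Ch12}. Our way of sorting the scales is that of Bony's paraproduct \cite{Bony}. The lower bounds use long runs in the manner of Erd\H os and R\'enyi \cite{ER}, the interpolation proof of the Sudakov--Fernique inequality \cite{Ch05}, and a recursion of the kind met in hierarchical spin glass models \cite{Ruelle}.

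Section \ref{sec:prep} collects preliminary tools. Theorems \ref{thm:kmt}, \ref{thm:opt} and \ref{thm:rate} are proved in Sections \ref{sec:kmt}, \ref{sec:opt} and \ref{sec:rate}. An appendix contains the proof for the application and a counterexample.

\section{Multivariate Hawkes processes}\label{sec:def}

Let $N$ have intensity \eqref{intensity}, with $N_0=0$, $\mu\neq0$ and $\PHI=(\varphi_{ij})$. Our standing assumption is
\begin{equation}\label{A1}\tag{\textbf{A1}}
\text{the }\varphi_{ij}\text{ are integrable and }\bK=\int_0^\infty\PHI(t)\,dt\text{ has spectral radius }\rho(\bK)<1.
\end{equation}
A component with $(\bG\mu)_i=0$ never jumps. We delete such components, so that $\bS$ is invertible. We write $\|\cdot\|$ for the Euclidean norm. The letters $c,C$ denote positive constants that depend only on $(\mu,\PHI)$, unless stated otherwise, and may change from line to line.

Let $\PSI=\sum_{n\ge1}\PHI^{\star n}$ and put, for $t\ge0$,
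$$\bR(t)=\Id+\int_0^t\PSI(s)\,ds,\qquad m(t)=\bR(t)\mu,\qquad \bD(t)=\operatorname{diag}(m(t))^{1/2}.$$
The entries of $\bR$ increase to those of $\bG$. Set $X_t=N_t-E(N_t)$ and $M_t=N_t-\int_0^t\lambda_sds$. By \cite[Lemma 4]{BDHM} and its proof,
\begin{equation}\label{repr}
E(N_t)=\int_0^tm(s)\,ds,\qquad X=M+\PSI\star M,\qquad M=X-\PHI\star X.
\end{equation}
Thus $X_t=\int_0^t\bR(t-s)\,dM_s$. Given a standard $d$-dimensional Brownian motion $W$, define
\begin{equation}\label{defG}
M^\circ_t=\int_0^t\bD(s)\,dW_s,\qquad G_t=(M^\circ+\PSI\star M^\circ)_t=\int_0^t\bR(t-s)\bD(s)\,dW_s.
\end{equation}
This is a continuous centred Gaussian process with the same covariance as $X$.

We also use the cluster representation of Hawkes and Oakes \cite{HO}. Immigrants of type $i$ arrive on $\R_+$ as a Poisson process of rate $\mu_i$. Independently of everything else, a point of type $j$ born at time $s$ has children of type $i$ according to a Poisson process of intensity $\varphi_{ij}(\cdot-s)$. An immigrant and its descendants form a cluster $g$, and $N$ counts the points of all clusters. For $I\subset\R_+$, let $g(I)\in\mathbb N^d$ count the points of $g$ in $I$ by type, let $|g|(I)$ be their total number, and let $|g|=|g|(\R_+)$. The clusters form a Poisson measure $\Pi$. If $\nu$ denotes its intensity, then
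\begin{equation}\label{cluster}
X_t=\int g([0,t])\,(\Pi-\nu)(dg).
\end{equation}

\section{Strong approximation and rates of convergence}\label{sec:results}

\begin{theorem}\label{thm:kmt}
Assume \eqref{A1}. The Hawkes process $N$ and a standard Brownian motion $W$ can be constructed on one probability space so that, for all $T\ge2$ and $x\ge0$,
\begin{equation}\label{kmt}
P\Big(\sup_{t\le T}\|X_t-G_t\|>C\log T+x\Big)\le Ce^{-cx}.
\end{equation}
In particular, $\sup_{t\le T}\|X_t-G_t\|=O(\log T)$ almost surely and in $L^p(P)$ for every $p<\infty$.
\end{theorem}

\begin{remark}
If all the $\mu_i$ are positive, the proof gives constants that depend only on $\mu$ and $\bK$, and not on the shape of the kernels.
\end{remark}

The logarithm cannot be improved, whatever the kernel.

\begin{theorem}\label{thm:opt}
Assume \eqref{A1}. There exist $c,T_0>0$ such that, for every $T\ge T_0$ and every continuous centred Gaussian process $G'$ defined on the same space as $N$,
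$$P\Big(\sup_{t\le T}\|X_t-G'_t\|\ge c\log T\Big)\ge\frac13.$$
\end{theorem}

We now return to the Brownian limit. Introduce the tail of the kernel and its truncated moments,
$$\bphi(t)=\sum_{i,j}\int_t^\infty\varphi_{ij}(s)\,ds,\qquad
\cA_p(T)=\sum_{i,j}\int_0^\infty(t\wedge T)^p\varphi_{ij}(t)\,dt=p\int_0^Tt^{p-1}\bphi(t)\,dt.$$
The Wasserstein distances for the two centrings are
\begin{align*}
\cW_T&=\inf E\sup_{v\in[0,1]}\big\|T^{-1/2}\big(N_{Tv}-E(N_{Tv})\big)-\bG\bS^{1/2}W_v\big\|,\\
\widetilde\cW_T&=\inf E\sup_{v\in[0,1]}\big\|T^{-1/2}\big(N_{Tv}-Tv\,\bG\mu\big)-\bG\bS^{1/2}W_v\big\|,
\end{align*}
where the infima run over all couplings of $N$ and $W$. Consider the regularity condition
\begin{equation}\label{A2}\tag{\textbf{A2}}
s^{1/2}\bphi(s)\le C\big(1+t^{1/2}\bphi(t)\big)\quad\text{for all }0\le s\le t.
\end{equation}
It holds if $t^{1/2}\bphi(t)$ is bounded, for instance if the $t^{1/2}\varphi_{ij}(t)$ are integrable. It also holds for all tails of the form $\bphi(t)\asymp t^{-\gamma}(\log t)^{\gamma'}$. Here $\asymp$ means that the ratio of the two sides lies between positive constants for large values of the argument.

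\begin{theorem}\label{thm:rate}
Assume \eqref{A1}.
\begin{enumerate}
\item[(i)] We have $\widetilde\cW_T\asymp T^{-1/2}\big(\log T+\cA_1(T)\big)$.
\item[(ii)] For large $T$,
$$c\big(\log T+\cA_{1/2}(T)\big)\le\sqrt T\,\cW_T\le C\big(\log T+\cA_{1/2}(T)\sqrt{\log T}\big).$$
\item[(iii)] If moreover \eqref{A2} holds, then $\cW_T\asymp T^{-1/2}\big(\log T+\cA_{1/2}(T)\big)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a power law $\bphi(t)\asymp t^{-\gamma}$ with $\gamma>0$, we get
$$\cW_T\asymp\begin{cases}T^{-\gamma}&\text{if }\gamma<1/2,\\ T^{-1/2}\log T&\text{if }\gamma\ge1/2,\end{cases}
\qquad
\widetilde\cW_T\asymp\begin{cases}T^{1/2-\gamma}&\text{if }\gamma<1,\\ T^{-1/2}\log T&\text{if }\gamma\ge1.\end{cases}$$
In general, $\widetilde\cW_T\to0$ if and only if $\cA_1(T)=o(\sqrt T)$, in agreement with the univariate criterion of \cite{HX}. On the other hand $\cW_T\to0$ for every kernel, by \eqref{dudley} below and dominated convergence. Thus Theorem \ref{thm:kmt} contains \eqref{fclt}.
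\end{remark}

\begin{remark}\label{rem:gap}
Both bounds in (ii) are attained: the lower one under \eqref{A2}, and the upper one along a sequence of horizons for a lacunary kernel given in the appendix. So \eqref{A2} cannot be removed from (iii). We have not determined the exact order of $\cW_T$ for all kernels that violate \eqref{A2}.
\end{remark}

When the tail is not too heavy, the strong approximation holds with a Brownian motion.

\begin{corollary}\label{cor:bm}
Assume \eqref{A1} and $\bphi(t)=O(t^{-1/2})$. Then \eqref{kmt} remains true with $X_t-G_t$ replaced by $X_t-\bG\bS^{1/2}W_t$, or by $M_t-\bS^{1/2}W_t$. If $\cA_1(T)=O(\log T)$, it is also true for $N_t-t\,\bG\mu-\bG\bS^{1/2}W_t$.
\end{corollary}

\section{Application to financial statistics}\label{sec:appli}

In \cite[Section 5.1]{BDHM}, a price living on a tick grid is modelled by $S=N_1-N_2$, where $d=2$, $\mu=(\mu_0,\mu_0)$, $\varphi_{11}=\varphi_{22}=0$ and $\varphi_{12}=\varphi_{21}=\varphi$. The kernel $\varphi$ produces the mean reversion known as microstructure noise. Put
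$$r(t)=1+\sum_{n\ge1}(-1)^n\int_0^t\varphi^{\star n}(s)\,ds,\qquad m_0(t)=\mu_0\Big(1+\sum_{n\ge1}\int_0^t\varphi^{\star n}(s)\,ds\Big).$$

\begin{prop}[Pathwise trace of microstructure noise]\label{prop:price}
Assume $\mu_0>0$ and $\|\varphi\|_{L^1}<1$. The price $S$ can be coupled with a standard Brownian motion $B$ so that
$$\sup_{t\le T}\Big|S_t-\int_0^tr(t-s)\sqrt{2m_0(s)}\,dB_s\Big|=O(\log T)$$
almost surely and in $L^p(P)$ for every $p<\infty$. If $\int_t^\infty\varphi(s)\,ds=O(t^{-1/2})$, then in the same sense
$$\sup_{t\le T}|S_t-\sigma B_t|=O(\log T),\qquad\sigma^2=\frac{2\mu_0}{(1-\|\varphi\|_{L^1})(1+\|\varphi\|_{L^1})^2}.$$
\end{prop}

\begin{remark}
Consider a payoff of the rescaled path $(T^{-1/2}S_{Tv})_{v\in[0,1]}$ that is Lipschitz for the uniform norm, such as an Asian or lookback payoff. Computing its expectation in the Gaussian model entails an error $O(T^{-1/2}\log T)$, however long the memory of $\varphi$.
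\end{remark}

\section{Preparation for the proofs}\label{sec:prep}

Assumption \eqref{A1} is in force from now on. The next lemma carries the information on clusters that we need for the interpolation. It does not involve their length in time.

\begin{lemma}\label{lem:cluster}
There exist $\alpha\in(0,1]$ and $C_0<\infty$ such that, for every bounded interval $I$ of length $|I|$,
$$\int|g|(I)\,e^{2\alpha|g|}\,\nu(dg)\le C_0|I|.$$
\end{lemma}

\begin{proof}
Let $v=\bG^\top\one$, where $\one=(1,\dots,1)^\top$, so that $v_j=1+\sum_iK_{ij}v_i$. Let $z^{(n)}_j$ be the logarithm of the exponential moment of order $a>0$ of the number of points in the first $n$ generations of a cluster issued from type $j$. Then $z^{(0)}=0$ and
$$z_j^{(n+1)}=a+\sum_iK_{ij}\big(e^{z_i^{(n)}}-1\big).$$
If $z^{(n)}\le2av$, then $z^{(n+1)}_j\le a+2a(v_j-1)+O(a^2)$, which is at most $2av_j$ for small $a$. Hence the size $\tau_j$ of such a cluster satisfies $E(e^{a\tau_j})<\infty$.

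Given the shape of a cluster, each of its points lies in $I$ for a set of immigration times of measure at most $|I|$. The integral is therefore at most $|I|\sum_j\mu_jE(\tau_je^{2\alpha\tau_j})$, which is finite if $2\alpha<a$.
\end{proof}

For random sequences $Y=(Y_k)_{k\ge1}$ and $Y'=(Y'_k)_{k\ge1}$ in a Euclidean space, we write $Y\approx Y'$ if their laws admit a coupling such that, for some $\theta,C>0$,
\begin{equation}\label{approx}
E\exp\big(\theta\|Y_k-Y'_k\|\big)\le(k+1)^C\quad\text{for all }k\ge1.
\end{equation}
By the gluing lemma and the Cauchy--Schwarz inequality, this is an equivalence relation on laws. It is preserved by linear maps of the state space and by sums of independent sequences. We use two classical results.

\medskip\noindent\textbf{(KMT)} \cite[Theorem 1]{KMT}. Let $Y$ be a real random walk with centred i.i.d.\ steps whose Laplace transform is finite near $0$. It can be coupled with a Gaussian walk $Y'$ of the same variance so that $P(\max_{k\le n}|Y_k-Y'_k|>C\log n+x)\le Ce^{-cx}$ for all $n\ge1$ and $x\ge0$, with constants depending on the law of the steps. In particular $Y\approx Y'$.

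\medskip\noindent\textbf{(Superposition)} \cite[Theorem 8.2.1]{AGS}. Let $(Y_u)_{u\in[0,1]}$ be random vectors in a Euclidean space, continuous in law, and let $(u,y)\mapsto v_u(y)$ be a bounded Borel vector field. Suppose that $\frac d{du}Ef(Y_u)=E\big(\nabla f(Y_u)\cdot v_u(Y_u)\big)$ for every smooth compactly supported $f$. Then there is a random absolutely continuous curve $(y_u)$ such that $y_u$ has the law of $Y_u$ for each $u$, and $\dot y_u=v_u(y_u)$ for almost every $u$.

\medskip
Finally, let $\bpsi(t)=\sum_{i,j}\int_t^\infty\psi_{ij}(s)\,ds$, which is the sum of the entries of $\bG-\bR(t)$, and let
$$b(T)=\Big(\int_0^T\bpsi(t)^2\,dt\Big)^{1/2}.$$

\begin{lemma}\label{lem:tails}
For all $T>0$,
\begin{gather}
T^{1/2}\bpsi(T)\le C\sup_{s\le T}s^{1/2}\bphi(s),\qquad b(T)^2\le C\cA_1(T),\qquad b(T)\le C\cA_{1/2}(T),\label{tails}\\
c\,\cA_1(T)\le\|E(N_T)-T\,\bG\mu\|\le C\cA_1(T).\label{bias}
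\end{gather}
\end{lemma}

\begin{proof}
If $n$ delays add up to more than $t$, one of them exceeds $t/n$. So, entrywise,
$$\int_t^\infty\PHI^{\star n}\le\sum_{l=1}^n\bK^{l-1}\Big(\int_{t/n}^\infty\PHI\Big)\bK^{n-l}.$$
For $\rho(\bK)<q<1$ we deduce $\bpsi(t)\le C\sum_nnq^n\bphi(t/n)$. This gives the first inequality, and also
$$\int_0^Tt^{p-1}\bpsi(t)\,dt\le C\cA_p(T)\quad\text{for }p\in\{1/2,1\}.$$
The two bounds on $b$ follow, because $\bpsi$ is bounded and $t^{1/2}\bpsi(t)\le\int_0^ts^{-1/2}\bpsi(s)\,ds$.

By \eqref{repr}, $T\,\bG\mu-E(N_T)=\int_0^T(\bG-\bR(t))\mu\,dt$, whence the upper bound in \eqref{bias}. From $\PSI=\PHI+\PHI\star\PSI$ we get $\bG-\bR(t)\ge(\int_t^\infty\PHI)\bG$ entrywise. The lower bound follows since $\bG\mu$ has positive entries.
\end{proof}

\section{Proof of Theorem \ref{thm:kmt}}\label{sec:kmt}

Let $n=2^J$. For $0\le j\le J$, let $\cD_j$ be the partition of $\{1,\dots,n\}$ into consecutive blocks of length $2^j$. For $h=(h_k)\in(\R^d)^n$ and $I\subset\{1,\dots,n\}$, we set
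$$h(I)=\sum_{k\in I}h_k,\qquad\sS_kh=\sum_{l\le k}h_l,\qquad|h|(I)=\sum_{k\in I}\sum_{i=1}^d|h_{k,i}|,\qquad|h|=|h|(\{1,\dots,n\}).$$
With $\alpha$ as in Lemma \ref{lem:cluster}, let $\xi=(\xi_{k,i})$ have i.i.d.\ entries with density proportional to $1/\cosh(\alpha x)$. Define
$$\chi_{k,i}=\alpha\tanh(\alpha\xi_{k,i}),\qquad\zeta_I=2^{-j/2}\chi(I)\in\R^d\quad\text{for }I\in\cD_j.$$

\begin{lemma}\label{lem:chi}
For any blocks $I_j\in\cD_j$, any $c_j\in[0,1]$ and $0\le\theta\le1/24$,
$$E\exp\Big(\theta\sum_{j=0}^Jc_j\|\zeta_{I_j}\|^2\Big)\le\exp\Big(12\,\theta d\sum_{j=0}^Jc_j\Big).$$
\end{lemma}

\begin{proof}
By independence of the coordinates, we may take $d=1$. The vectors $f_j=2^{-j/2}\one_{I_j}$ satisfy $0\le f_j\cdot f_{j'}\le2^{-|j-j'|/2}$. Since $\sum_{l\in\mathbb Z}2^{-|l|/2}\le6$, we have $\|\sum_jy_jf_j\|^2\le6\sum_jy_j^2$ for all real $y_j$. The $\chi_k$ are independent, symmetric and bounded by $1$, so $Ee^{\chi\cdot y}\le e^{\|y\|^2/2}$. With standard normal variables $\gamma_j$ independent of each other and of $\xi$, the expectation in the lemma equals
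$$E\exp\Big(\chi\cdot\sum_j\sqrt{2\theta c_j}\,\gamma_jf_j\Big)\le E\exp\Big(6\theta\sum_jc_j\gamma_j^2\Big)=\prod_j(1-12\theta c_j)^{-1/2}.$$
It remains to use $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:transport}
Let $\kappa$ be a finite measure on $(\R^d)^n$ such that, for every interval $I\subset\{1,\dots,n\}$,
\begin{equation}\label{hyp}
\int|g|(I)\,e^{2\alpha|g|}\,\kappa(dg)\le C_1\,\#I.
\end{equation}
Let $Y$ be a centred compound Poisson vector with L\'evy measure $\kappa$, and let $Z$ be a centred Gaussian vector with the same covariance. Take $Y,Z,\xi$ independent. Then the laws of $Y+\xi$ and $Z+\xi$ admit a coupling $(y_1,y_0)$ such that
$$E\exp\big(\theta\|\sS_k(y_1-y_0)\|\big)\le(k+1)^C\quad\text{for }1\le k\le n,$$
where $\theta,C>0$ depend only on $\alpha$, $C_1$ and $d$.
\end{lemma}

\begin{proof}
\emph{Step 1: a velocity field.} For $u\in[0,1]$, let $Y_u=Y^{(u)}+\sqrt{1-u}\,Z+\xi$, where $Y^{(u)}$ is centred compound Poisson with L\'evy measure $u\kappa$ and independent of $(Z,\xi)$. Let $f$ be smooth and compactly supported. Differentiating the characteristic function of $Y_u$ and applying Fourier inversion gives
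\begin{equation}\label{generator}
\frac d{du}Ef(Y_u)=\int E\Big(f(Y_u+g)-f(Y_u)-\nabla f(Y_u)\cdot g-\tfrac12\nabla^2f(Y_u)(g,g)\Big)\kappa(dg).
\end{equation}

Let $\sP_j$ be the operator that averages over the blocks of $\cD_j$. Put $\sP_{J+1}=0$, $\sQ_j=\sP_j-\sP_{j+1}$ and
$$h_{j,s}=h_{j,s}(g)=\sP_{j+1}g+s\,\sQ_jg,\qquad s\in[0,1].$$
The vector $h_{j,s}$ is constant on the blocks of $\cD_j$, and $|h_{j,s}|\le|g|$. These segments form a polygonal path from $0$ to $g=\sP_0g$, which adds the coarse scales first. We integrate along it the gradient of $h\mapsto f(y+h)-\nabla f(y)\cdot h-\frac12\nabla^2f(y)(h,h)$. The expression inside the expectation in \eqref{generator} becomes
$$\sum_{j=0}^J\int_0^1\Big(\nabla f(Y_u+h_{j,s})-\nabla f(Y_u)-\nabla^2f(Y_u)h_{j,s}\Big)\cdot\sQ_jg\ ds.$$

Let $p$ be the density of $\xi$ and $L(h)=p(\xi-h)/p(\xi)$. For deterministic $h$, a change of variables and an integration by parts in $\xi$ give
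$$E\,\nabla f(Y_u+h)=E\big(L(h)\nabla f(Y_u)\big),\qquad E\,\nabla^2f(Y_u)h=E\big((\chi\cdot h)\nabla f(Y_u)\big).$$
Consequently $\frac d{du}Ef(Y_u)=E(\nabla f(Y_u)\cdot V)$, where
\begin{equation}\label{defV}
V=\sum_{j=0}^J\int\kappa(dg)\ \sQ_jg\int_0^1\big(L(h_{j,s})-1-\chi\cdot h_{j,s}\big)\,ds.
\end{equation}
Since $L(h)\le e^{\alpha|h|}$, condition \eqref{hyp} justifies the use of Fubini's theorem and shows that $V=V(\xi)$ is a bounded function of $\xi$. With $Y'_u=Y_u-\xi$, the formula
$$v_u(y)=\frac{E\big(V(y-Y'_u)\,p(y-Y'_u)\big)}{E\,p(y-Y'_u)}$$
defines a bounded Borel version of $E(V\mid Y_u=y)$. The superposition principle yields a curve $(y_u)$ that couples $Z+\xi$ and $Y+\xi$, with $y_1-y_0=\int_0^1v_u(y_u)\,du$. By Jensen's inequality, applied in $u$ and then to the conditional expectation,
\begin{equation}\label{jensen}
E\exp\big(\theta\|\sS_k(y_1-y_0)\|\big)\le E\exp\big(\theta\|\sS_kV\|\big).
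\end{equation}

\emph{Step 2: one scale.} The function $U(x)=\log\cosh(\alpha x)$ satisfies $|U'|\le\alpha$ and $0\le U''\le1$. Hence $\log L(h)=x-q$, where $x=\chi\cdot h$, $|x|\le\alpha|h|$ and $0\le q\le\|h\|^2/2$. Writing $L(h)-1-x=(e^x-1-x)-e^x(1-e^{-q})$, we obtain
$$|L(h)-1-\chi\cdot h|\le e^{\alpha|h|}\big((\chi\cdot h)^2+\|h\|^2\big).$$
If $h$ is constant on the blocks of $\cD_j$, then
$$\chi\cdot h=2^{-j/2}\sum_{I\in\cD_j}h(I)\cdot\zeta_I,\qquad\|h\|^2=2^{-j}\sum_{I\in\cD_j}\|h(I)\|^2.$$
By $\|h(I)\|\le|h|(I)$ and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{remainder}
|L(h_{j,s})-1-\chi\cdot h_{j,s}|\le2^{-j}|g|e^{\alpha|g|}\sum_{I\in\cD_j}|h_{j,s}|(I)\big(1+\|\zeta_I\|^2\big).
\end{equation}

Fix $k$. For $j<J$, let $I_j^*$ be the block of $\cD_{j+1}$ that contains $k$, and let $I_J^*=\{1,\dots,n\}$. For $j<J$, the vector $\sQ_jg$ sums to zero over each block of $\cD_{j+1}$, and its entries in $I^*_j$ have norm at most $2^{-j-1}|g|(I_j^*)$. Moreover $\sS_k\sQ_Jg=k2^{-J}g(I_J^*)$. So, for all $j$,
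\begin{equation}\label{local}
\|\sS_k\sQ_jg\|\le c_j\,|g|(I_j^*),\qquad c_j=1\wedge(k2^{-j}).
\end{equation}
Note that $\sum_jc_j\le3+\log_2k$, whatever the value of $J$.

\emph{Step 3: summing over the scales.} Combining \eqref{defV}, \eqref{remainder} and \eqref{local} gives
$$\|\sS_kV\|\le\sum_{j=0}^Jc_j\sum_{I\in\cD_j}w_j(I)\big(1+\|\zeta_I\|^2\big),$$
with the deterministic weights
$$w_j(I)=2^{-j}\int\kappa(dg)\,|g|(I_j^*)\,|g|e^{\alpha|g|}\int_0^1|h_{j,s}|(I)\,ds.$$
We have $|g|^2\le2\alpha^{-2}e^{\alpha|g|}$ and $\#I_j^*\le2^{j+1}$. Thus \eqref{hyp} yields
$$\sum_{I\in\cD_j}w_j(I)\le2^{-j}\int|g|(I_j^*)\,|g|^2e^{\alpha|g|}\,\kappa(dg)\le w:=4C_1\alpha^{-2}.$$
Choose one block $I_j\in\cD_j$ for each $j$ at random, with probability proportional to $w_j$ (arbitrarily if $w_j=0$). Then $\|\sS_kV\|$ is at most the average over these choices of $w\sum_jc_j(1+\|\zeta_{I_j}\|^2)$. For $\theta=1/(24w)$, Jensen's inequality and Lemma \ref{lem:chi} give
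$$E\exp\big(\theta\|\sS_kV\|\big)\le\exp\Big(d\sum_jc_j\Big)\le(k+1)^C.$$
In view of \eqref{jensen}, the lemma is proved.
\end{proof}

We now find the noise $\xi$ inside the Hawkes process. For a measurable set $\cC$ of clusters, let $X^\cC$ be the integral \eqref{cluster} restricted to $\cC$. Let $G^\cC$ be the same integral with $\Pi-\nu$ replaced by a Gaussian white noise of control measure $\nu$. Thus $G^\cC$ is centred Gaussian with the covariance of $X^\cC$.

\begin{lemma}\label{lem:buffer}
There exist a set $\cC$ and a $d$-dimensional Brownian motion $B$ with positive definite covariance matrix such that, for every $\ell>0$,
$$(X^\cC_{k\ell})_k\approx(B_{k\ell})_k\approx(G^\cC_{k\ell})_k.$$
\end{lemma}

\begin{proof}
Since $(\bG\mu)_i>0$, there is a least $n_i\ge0$ with $(\bK^{n_i}\mu)_i>0$. Choose types $i_0,\dots,i_{n_i}=i$ such that $\mu_{i_0}>0$ and $K_{i_{l+1}i_l}>0$ for $l<n_i$. Let $u_i\in\mathbb N^d$ be the sum of the canonical basis vectors of indices $i_0,\dots,i_{n_i}$. As $n_{i_l}\le l$, the family $(u_i)$ is unitriangular when the types are ordered by $n_i$. Hence it is a basis of $\R^d$.

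Let $\cC_i$ be the set of clusters with $g(\R_+)=u_i$ whose points all lie within time $t_0$ of the immigrant, and let $\cC=\bigcup_i\cC_i$. The immigration times of the clusters in the disjoint sets $\cC_i$ form independent homogeneous Poisson processes $N'_i$, with rates $a_i$. An immigrant of type $i_0$ has a positive probability of producing the chosen line of descent and nothing else. So all the $a_i$ are positive for $t_0$ large enough. (If all the $\mu_i$ are positive, the clusters in $\cC$ are single points and $t_0=0$ will do.)

Let $\hat g$ be the cluster $g$ with all its points moved to the immigration time, and define $\hat X$ and $\hat G$ like $X^\cC$ and $G^\cC$, with integrand $\hat g([0,t])$. On $\cC$, the function $g\mapsto(\hat g-g)([0,t])$ is bounded, and it vanishes unless the immigrant arrives in $(t-t_0,t]$. Therefore $\hat X_t-X^\cC_t$ and $\hat G_t-G^\cC_t$ have exponential moments bounded uniformly in $t$.

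Now $\hat X_t=\sum_iu_i(N'_{i,t}-a_it)$, while $B=\hat G$ is a Brownian motion with covariance $\sum_ia_iu_iu_i^\top$, which is positive definite. We conclude by applying (KMT) to each $N_i'$.
\end{proof}

\begin{proof}[Completion of proof of Theorem \ref{thm:kmt}]
Take $\cC$ and $B$ from Lemma \ref{lem:buffer}. For some $a>0$, $B$ has the law of $\sqrt a\,B'+B''$, where $B'$ is a standard Brownian motion and $B''$ is an independent Brownian motion. Define $\ell$ by $a\ell=\Var(\xi_{1,1})$, and sample all processes at the times $k\ell$. Let $\Xi_k=\sum_{l\le k}\xi_l$, built from an infinite i.i.d.\ array. By (KMT) and Lemma \ref{lem:buffer},
\begin{equation}\label{chain1}
X^\cC\approx\Xi+B''\approx G^\cC.
\end{equation}
Here and below, the summands are independent.

Let $\cC'$ be the complement of $\cC$. The increments of $X^{\cC'}$ over the first $n=2^J$ cells $((k-1)\ell,k\ell]$ form a centred compound Poisson vector. Its L\'evy measure is the image of $\nu|_{\cC'}$ under the map that counts the points of a cluster in each cell, with the zero vector removed. By Lemma \ref{lem:cluster}, this measure is finite and satisfies \eqref{hyp} with $C_1=C_0\ell$.

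Lemma \ref{lem:transport} thus couples the first $n$ terms of $X^{\cC'}+\Xi$ and $G^{\cC'}+\Xi$, with constants in \eqref{approx} that do not depend on $n$. Extend each of these couplings to the infinite sequences by means of conditional laws. The marginals being fixed, the resulting family is tight in the product topology. By lower semicontinuity, any limit point satisfies \eqref{approx} for all $k$. Hence $X^{\cC'}+\Xi\approx G^{\cC'}+\Xi$. Together with \eqref{chain1}, this gives
$$X=X^{\cC'}+X^\cC\approx X^{\cC'}+\Xi+B''\approx G^{\cC'}+\Xi+B''\approx G^{\cC'}+G^\cC.$$
The last sequence is centred Gaussian with the covariance of $X$, so it has the law of $(G_{k\ell})_k$. Using conditional laws again, we realise this coupling on a space that carries $N$ and $W$.

It remains to fill in the cells. For an interval $I$ of length $\ell$, Lemma \ref{lem:cluster} gives
$$E\exp\Big(\alpha\sum_iN_i(I)\Big)=\exp\int\big(e^{\alpha|g|(I)}-1\big)\nu(dg)\le e^{\alpha C_0\ell}.$$
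As $m$ is bounded, the oscillation of $X$ on $I$ has an exponential moment bounded uniformly in $I$. The same is true for $M^\circ$, extended by $0$ to negative times, whose coordinates are Brownian motions run at bounded speed. It is then true for $G_t=M^\circ_t+\int_0^\infty\PSI(s)M^\circ_{t-s}\,ds$, by Jensen's inequality. Therefore, for some $\theta>0$,
$$E\exp\Big(\theta\sup_{(k-1)\ell\le t\le k\ell}\|X_t-G_t\|\Big)\le(k+1)^C\quad\text{for all }k\ge1.$$
Summing over $k\le T/\ell+1$ and applying Markov's inequality proves \eqref{kmt}. The almost sure bound follows from the Borel--Cantelli lemma along $T=2^n$.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

The point is that $X$ makes large upward moves but no large downward ones, whereas $G'$ is symmetric. Choose $i$ with $\mu_i>0$ and set $\Lambda=(\bG\mu)_i$. Let $w=\varepsilon\log T$, with $T$ so large that $w\ge1$. For an $\R^d$-valued process $Y$, put
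$$O(Y)=\max_{1\le k\le T/w}\big(Y_{i,kw}-Y_{i,(k-1)w}\big).$$
Since $m_i\le\Lambda$, we always have $O(-X)\le\Lambda w$.

The numbers of immigrants of type $i$ in the successive windows are independent Poisson variables of mean $\mu_iw$. Each is at least $4\Lambda w$ with probability at least $q^{\lfloor w\rfloor}$, where $q>0$ is the probability that a Poisson variable of mean $\mu_i$ is at least $8\Lambda$. Fix $\varepsilon$ so that $q^w=T^{-1/2}$. Then $O(X)\ge3\Lambda w$ with probability $1-o(1)$.

Let $A$ be the event $\{\sup_{t\le T}\|X_t-G'_t\|<\Lambda w/2\}$. The two bounds above give
$$P(A)\le P\big(O(-G')<2\Lambda w\big),\qquad P(A)\le P\big(O(G')>2\Lambda w\big)+o(1),$$
where $o(1)$ does not depend on $G'$. As $G'$ and $-G'$ have the same law, adding these inequalities yields $2P(A)\le1+o(1)$. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

\subsection{From $G$ to a Brownian motion: upper bounds}

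Write $H=G-\bG\bS^{1/2}W=\bG H'-H''$, where
$$H'_t=\int_0^t\big(\bD(s)-\bS^{1/2}\big)dW_s,\qquad H''_t=\int_0^t\big(\bG-\bR(t-s)\big)\bD(s)\,dW_s.$$

\begin{lemma}\label{lem:upper}
For $T\ge2$ and $t\le T$, we have $E\|H_t\|^2\le Cb(T)^2$ and
$$E\sup_{t\le T}\|H_t\|\le C\big(1+b(T)\big)\sqrt{\log T}.$$
The same bounds hold for $H'$. Under \eqref{A2}, $E\sup_{t\le T}\|H_t\|\le C(\log T+\cA_{1/2}(T))$.
\end{lemma}

\begin{proof}
Since $\bS$ is invertible, $\|\bD(s)-\bS^{1/2}\|\le C\bpsi(s)$. As $\bpsi$ is non-increasing, it follows that $E\|H'_{t+h}-H'_t\|^2\le Cb(h)^2$. By monotonicity of the entries of $\bR$ and the inequality $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$,
$$E\|H''_{t+h}-H''_t\|^2\le Cb(h)^2+C\int_0^t\big(\bpsi(s)-\bpsi(s+h)\big)^2ds\le Cb(h)^2.$$
Dudley's entropy bound \cite[Chapter 2]{Talagrand}, with regular grids of $2^{2^k}$ points, now gives for $H$ and for $H'$
\begin{equation}\label{dudley}
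E\sup_{t\le T}\|H_t\|\le C\sum_{k\ge0}2^{k/2}\,b\big(T2^{-2^k}\big).
\end{equation}
Because $b(2T)\le2b(T)$ and $\cA_{1/2}(2T)\le2\cA_{1/2}(T)$, we may assume that $T=2^J$. As $b(h)\le C\sqrt h$, the terms with $2^k>J$ contribute at most $C\sqrt J$. The other terms contribute at most $C\sqrt J\,b(T)$. This proves the general bound.

Assume \eqref{A2} and let $\beta_j=1+\sup_{s\le2^j}s^{1/2}\bphi(s)$. This sequence is non-decreasing, and
$$\sum_{j=0}^J\beta_j\le C\sum_{j=0}^J\big(1+2^{j/2}\bphi(2^j)\big)\le C\big(J+\cA_{1/2}(T)\big).$$
By \eqref{tails}, $b(2^q)^2\le C\sum_{j=0}^q\beta_j^2$ for every integer $q\ge0$. Grouping the indices $j$ according to $2^l\le J-j<2^{l+1}$, we get, for $2^k\le J$,
$$b\big(2^{J-2^k}\big)\le C\sum_{l\ge k,\ 2^l\le J}2^{l/2}\beta_{J-2^l}.$$
So the terms of \eqref{dudley} with $2^k\le J$ contribute at most $C\sum_{2^l\le J}2^l\beta_{J-2^l}$. By monotonicity, $2^l\beta_{J-2^l}$ is at most twice the sum of the $\beta_j$ over $2^{l-1}<J-j\le2^l$. The total is thus at most $C\sum_{j\le J}\beta_j$.
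\end{proof}

\subsection{From $G$ to a Brownian motion: lower bound}

Let $\sigma^2=\one^\top\bG\bS\bG^\top\one$ and $Y_t=\sigma^{-1}\one^\top G_t$. The corresponding projection of $\bG\bS^{1/2}W$ is a standard Brownian motion. We first show that $Y$ fluctuates a little less at every scale.

\begin{lemma}\label{lem:deficit}
There is $c_0>0$ such that $E(Y_{t+h}-Y_t)^2\le h-c_0\cA_1(h)$ for all $t,h\ge0$. Moreover, the increments of $Y$ are non-negatively correlated.
\end{lemma}

\begin{proof}
Set $\bR=0$ on $(-\infty,0)$, $v_j=(\one^\top\bG)_j$ and $k_j(s)=\big(\one^\top(\bR(t+h-s)-\bR(t-s))\big)_j$. Then
$$\sigma(Y_{t+h}-Y_t)=\sum_j\int_0^\infty k_j(s)\sqrt{m_j(s)}\,dW_{j,s},\qquad0\le k_j\le v_j,\qquad\int_\R k_j=hv_j.$$
The claim on correlations follows from $k_j\ge0$. Since $m_j\le\bS_{jj}$ and $\sigma^2=\sum_j\bS_{jj}v_j^2$,
$$\sigma^2E(Y_{t+h}-Y_t)^2\le\sum_j\bS_{jj}\int_\R k_j^2=\sigma^2h-\sum_j\bS_{jj}\int_\R k_j(v_j-k_j).$$
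For $t<s<t+h$, we have $k_j(s)\ge1$ and $\sum_j(v_j-k_j(s))=\bpsi(t+h-s)\ge\bphi(t+h-s)$. The last sum in the display is therefore at least $\cA_1(h)\min_j\bS_{jj}$.
\end{proof}

We need a single Lipschitz function that detects the deficits of all scales together. Let $n=2^J$. For $I=\{a+1,\dots,a+2^j\}\in\cD_j$ with $j\ge1$, define the tent $e_I\in\R^n$ by
$$e_I(k)=2^{-j/2}\min(k-a,\,a+2^j-k)\,\one_I(k).$$
The Haar expansion of a standard Brownian motion at the times $k=1,\dots,n$ reads
\begin{equation}\label{haar}
B_k=\gamma_0\,k/\sqrt n+\sum_{j=1}^J\sum_{I\in\cD_j}\gamma_Ie_I(k),
\end{equation}
with independent standard normal coefficients.

\begin{lemma}\label{lem:test}
There is a smooth convex function $F$ on $\R^n$, with bounded Hessian and $1$-Lipschitz for the maximum norm, such that $\partial_{kl}F\le0$ for $k\ne l$, $\sum_l\partial_{kl}F=0$ for all $k$, and
$$\sum_{I\in\cD_j}E\,\nabla^2F(B)(e_I,e_I)\ge c\,2^{j/2}\quad\text{for }3\le j\le J,$$
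where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\theta_j=2^{-j/2}$ for $0\le j\le J$, and $\theta_{J+1}=0$. Put $F_{\{k\}}(x)=x_k$. For $I\in\cD_j$ with halves $I^-$ and $I^+$, put
$$F_I=\theta_j^{-1}\log\big(e^{\theta_jF_{I^-}}+e^{\theta_jF_{I^+}}\big),\qquad p_\pm=e^{\theta_j(F_{I^\pm}-F_I)}.$$
Let $F=F_{\{1,\dots,n\}}$. By induction, $\pi_I=\nabla F_I=p_-\pi_{I^-}+p_+\pi_{I^+}$ is a probability on $I$. So each $F_I$ is $1$-Lipschitz for the maximum norm, and $\pi_I$ is $\pi=\nabla F$ conditioned on $I$. Differentiating again gives, for $e\in\R^n$,
$$\nabla^2F_I(e,e)=\sum_\pm p_\pm\nabla^2F_{I^\pm}(e,e)+\theta_j\Big(\Var_{\pi_I}e-\sum_\pm p_\pm\Var_{\pi_{I^\pm}}e\Big).$$
Iterating and summing by parts, we find
\begin{equation}\label{hessian}
\nabla^2F(e,e)=\sum_{j=1}^J(\theta_j-\theta_{j+1})\sum_{I\in\cD_j}\pi(I)\Var_{\pi_I}e.
\end{equation}
This proves convexity and the other stated properties of the Hessian.

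Let $I\in\cD_j$ with $j\ge3$. Split $I$ into eight blocks of $\cD_{j-3}$, and call $I'$ the first and $I''$ the fourth. The values of $e_I$ on $I''$ exceed those on $I'$ by at least $2^{j/2}/4$. Since $\theta_j-\theta_{j+1}\ge\theta_j/4$, formula \eqref{hessian} gives
$$\nabla^2F(e_I,e_I)\ge\frac{2^{j/2}}{64}\,Q_I,\qquad Q_I=\frac{\pi(I')\pi(I'')}{\pi(I)}.$$
The function $\log\pi(I)$ is a sum, over the levels $i>j$, of terms $\theta_i(F_{A'}-F_A)$, where $A\in\cD_i$ contains $I$ and $A'$ is the half of $A$ that contains $I$. Its Lipschitz constant is thus at most $2\sum_{i>j}\theta_i\le5\theta_j$. The same applies to $I'$ and $I''$ at level $j-3$, so the Lipschitz constant of $\log Q_I$ is at most $34\theta_j$.

Let $B^I$ be the walk $B$ with its increments indexed by $I$ set to zero. It is constant on $I$, so $\pi_I$ is uniform at the point $B^I$, and $Q_I(B^I)=\pi(I)(B^I)/64$. The variable $\theta_j\max_k|B_k-B^I_k|$ is independent of $B^I$ and stochastically dominated by $\omega=\sup_{t\le1}|B_t|$. Hence
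$$E\,Q_I(B)\ge\frac{E(e^{-34\omega})}{64}\,E\,\pi(I)(B^I)\ge\frac{E(e^{-34\omega})}{64\,E(e^{5\omega})}\,E\,\pi(I)(B).$$
We sum over $I\in\cD_j$ and use $\sum_{I\in\cD_j}\pi(I)=1$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $T\ge8$ and every coupling of $Y$ with a standard Brownian motion $B$,
$$\delta:=E\sup_{t\le T}|Y_t-B_t|\ge c\,\cA_{1/2}(T)-C.$$
\end{lemma}

\begin{proof}
Let $n=2^J\le T<2^{J+1}$, and view $Y$ and $B$ as vectors indexed by $\{1,\dots,n\}$. Set $\varepsilon_j=c_1\bphi(2^j)$, where $c_1>0$ is so small that $\varepsilon_j\le1$ and $5c_1\le c_0$. Let
$$Z=\sum_{j=1}^J\sqrt{\varepsilon_j}\sum_{I\in\cD_j}\gamma'_Ie_I,$$
where the $\gamma'_I$ are standard normal, independent of each other and of $(Y,B)$. For $h=|k-l|\ge1$, at most two blocks of each level contribute to $Z_k-Z_l$. Since $\bphi$ is non-increasing,
$$E(Z_k-Z_l)^2\le2c_1\sum_{j\ge1}\bphi(2^j)\min\big(2^{j-2},h^22^{-j}\big)\le c_1\cA_1(h)+4c_1h\bphi(h)\le c_0\cA_1(h).$$
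By Lemma \ref{lem:deficit}, the Gaussian vector $Y'=Y+Z$ satisfies $E(Y'_k-Y'_l)^2\le|k-l|$.

Take $F$ from Lemma \ref{lem:test}, and a copy $B'$ of $B$ independent of $Y'$. As in \cite{Ch05}, Gaussian integration by parts and the identity $\sum_l\partial_{kl}F=0$ show that $EF(B)-EF(Y')$ equals
$$\frac14\int_0^1\sum_{k\ne l}E\Big(-\partial_{kl}F\big(\sqrt u\,B'+\sqrt{1-u}\,Y'\big)\Big)\big(|k-l|-E(Y'_k-Y'_l)^2\big)\,du,$$
which is non-negative. Since $F$ is $1$-Lipschitz, we deduce
$$EF(B+Z)\le EF(Y+Z)+\delta\le EF(B)+\delta.$$

By \eqref{haar}, $B+Z$ has the law of $B+\sum_j\eta_j\sum_{I\in\cD_j}\gamma_Ie_I$, where $\eta_j=\sqrt{1+\varepsilon_j}-1\ge\varepsilon_j/3$. Convexity, integration by parts in $\gamma_I$ and Lemma \ref{lem:test} give in turn
$$\delta\ge\sum_{j=1}^J\eta_j\sum_{I\in\cD_j}E\big(\gamma_I\nabla F(B)\cdot e_I\big)=\sum_{j=1}^J\eta_j\sum_{I\in\cD_j}E\,\nabla^2F(B)(e_I,e_I)\ge c\sum_{j=3}^J2^{j/2}\bphi(2^j).$$
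The last sum is at least $\int_8^Tt^{-1/2}\bphi(t)\,dt\ge2\cA_{1/2}(T)-C$.
\end{proof}

\begin{proof}[Completion of proof of Theorem \ref{thm:rate}]
By Brownian scaling, $\sqrt T\,\cW_T$ is the Wasserstein distance between $X$ and $\bG\bS^{1/2}W$ for the uniform norm on $[0,T]$. By Theorem \ref{thm:kmt} and the triangle inequality, it differs by at most $C\log T$ from the distance between $G$ and $\bG\bS^{1/2}W$.

The upper bounds in (ii) and (iii) now follow from Lemma \ref{lem:upper} and \eqref{tails}. Lemma \ref{lem:lower} gives $\cA_{1/2}(T)\le C(\sqrt T\,\cW_T+\log T)$, and Theorem \ref{thm:opt} gives $\log T\le C\sqrt T\,\cW_T$. This proves (ii) and (iii).

For (i), the bound \eqref{bias} shows that $\sqrt T\,|\widetilde\cW_T-\cW_T|\le C\cA_1(T)$. By Lemma \ref{lem:upper} and \eqref{tails},
$$\sqrt T\,\cW_T\le C\big(\log T+\sqrt{\cA_1(T)\log T}\,\big)\le C\big(\log T+\cA_1(T)\big),$$
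whence the upper bound. Comparing the means at $v=1$ and using \eqref{bias}, we get $\cA_1(T)\le C\sqrt T\,\widetilde\cW_T$. Finally,
$$\log T\le C\sqrt T\,\cW_T\le C\big(\sqrt T\,\widetilde\cW_T+\cA_1(T)\big)\le C\sqrt T\,\widetilde\cW_T.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bm}]
By \eqref{tails}, $b(T)^2\le C\log T$. Lemma \ref{lem:upper} and Gaussian concentration yield
$$P\Big(\sup_{t\le T}\|H_t\|>C\log T+x\Big)\le\exp\Big(-c\,\frac{(x+\log T)^2}{\log T}\Big)\le e^{-cx},$$
and likewise for $H'$. By \eqref{repr} and \eqref{defG},
$$X-\bG\bS^{1/2}W=(X-G)+H,\qquad M-\bS^{1/2}W=(X-G)-\PHI\star(X-G)+H'.$$
The first two claims therefore follow from Theorem \ref{thm:kmt}, and the third from \eqref{bias}.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Proposition \ref{prop:price}}

The row vector $(1,-1)$ satisfies $(1,-1)\PHI=-\varphi\,(1,-1)$, so $(1,-1)\bR(t)=r(t)(1,-1)$. Both coordinates of $m$ equal $m_0$. Hence $S=X_1-X_2$ and, with $B=(W_1-W_2)/\sqrt2$,
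$$G_{1,t}-G_{2,t}=\int_0^tr(t-s)\sqrt{2m_0(s)}\,dB_s,\qquad(1,-1)\bG\bS^{1/2}W=r(\infty)\sqrt{2m_0(\infty)}\,B.$$
We have $r(\infty)=(1+\|\varphi\|_{L^1})^{-1}$ and $m_0(\infty)=\mu_0(1-\|\varphi\|_{L^1})^{-1}$. It remains to apply Theorem \ref{thm:kmt} and Corollary \ref{cor:bm}. \qed

\subsection*{The example announced in Remark \ref{rem:gap}}

Let $L\ge2$ be an integer and $T=L^2$, and let $Y,B,\delta$ be as in Lemma \ref{lem:lower}. Denote by $O(Y)$ and $O(B)$ the largest increments of $Y$ and $B$ over the windows $[(k-1)L,kL]$, $1\le k\le L$. By both parts of Lemma \ref{lem:deficit}, the difference of two such increments of $Y$ has variance at most $2L(1-\eta)$, where $\eta=c_0\cA_1(L)/L$. For $B$, this variance is $2L$. The Sudakov--Fernique inequality gives $E\,O(Y)\le\sqrt{1-\eta}\,E\,O(B)$. As $E\,O(B)\ge c\sqrt{L\log L}$, we obtain
$$2\delta\ge E\,O(B)-E\,O(Y)\ge c\,\cA_1(L)\sqrt{(\log L)/L}.$$

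Now take $d=1$, $L_n=2^{8^n}$ and $\varphi=\sum_{n\ge1}L_n^{-1/4}\one_{[L_n,L_n+1]}$, which satisfies \eqref{A1}. For $T=L_n^2$, we have $\cA_1(L_n)\ge L_n^{3/4}$ and $\cA_{1/2}(T)\asymp L_n^{1/4}=T^{1/8}$. By Theorem \ref{thm:kmt}, for large $n$,
$$\sqrt T\,\cW_T\ge c\,T^{1/8}\sqrt{\log T}-C\log T\ge c\,\cA_{1/2}(T)\sqrt{\log T}.$$

\end{document}
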